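\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\QM}{E^{\rm QM}}
\newcommand{\GP}{E^{\rm GP}}
\newcommand{\TF}{E^{\rm TF}}
\newcommand{\LHY}{E^{\rm LHY}}
\newcommand{\rtf}{\rho^{\rm TF}}
\newcommand{\ddp}{\frac{dp}{(2\pi)^3}}
\newcommand{\tP}{\widetilde\Pi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Vortex Energy and Lee--Huang--Yang Correction for\\
Rapidly Rotating Bose Gases in Anharmonic Traps}
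\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the subleading term of the many-body ground state energy of a dilute, rotating Bose gas in a three-dimensional anharmonic trap in the Thomas--Fermi (TF) limit. It is the sum of the energy of a vortex lattice and the Lee--Huang--Yang energy of the TF density. The interaction is any repulsive radial potential of finite range, hard cores included, and the gas parameter may tend to zero arbitrarily slowly. The formula shows exactly when Gross--Pitaevskii theory gives the subleading term. We also prove that the density converges in $L^1$ norm, with a rate.
\end{abstract}

\section{Introduction}

A trapped Bose gas responds to rotation by forming quantized vortices. Most mathematical results on this phenomenon concern the Gross--Pitaevskii (GP) functional, see \cite{Af}. This functional has been derived from the many-body Hamiltonian when the particle number $N$ tends to infinity while the angular velocity $\Omega$ and the coupling $g=4\pi Na$, with $a$ the scattering length, stay fixed \cite{S03,LS06,NRS}. A lattice of many vortices requires large $g$ and $\Omega$, which these derivations do not cover. Bru, Correggi, Pickl and Yngvason \cite{BCPY} treated large $g$ and $\Omega$ in anharmonic traps. They proved that the many-body energy of a dilute gas is given to leading order by the Thomas--Fermi (TF) functional, in which vortices play no role.

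Two corrections to the TF energy are expected. The first is the kinetic energy of the vortex lattice, which was computed within two-dimensional GP theory in \cite{CY,CPRY}. Proving that GP theory gives the subleading term of the \emph{many-body} energy is the first open problem listed in \cite[Section 8]{Y08}. (For the different model of contact interactions in the lowest Landau level, GP theory was justified in \cite{LSY}.)

The second correction is the Lee--Huang--Yang (LHY) term \cite{LHY}, predicted for traps in \cite{BN}. For the homogeneous gas at rest, the lower bound is due to Fournais and Solovej \cite{FS}. The upper bound was proved in \cite{YY,BCS} under regularity or integrability assumptions, and recently by Basti, Brooks, Cenatiempo, Olgiati and Schlein \cite{BBCOS} for general potentials. For trapped gases at rest, the second order energy is known at fixed $g$ \cite{NT,BSS}. None of these works includes rotation.

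In this paper we derive both corrections from the many-body problem and show that they add. The diluteness condition is that of \cite{BCPY}. It follows that GP theory gives the subleading term in an explicit part of the dilute regime and fails to give it in the remaining part. The results extend to ultrarapid rotation, as long as $\Omega$ is small compared with the interaction energy per particle. We do not prove Bose--Einstein condensation, and we obtain no rate for the relative error in the subleading term.

For the lower bound we condition the state on the outcome of a weak measurement of the field. This produces a random classical field with small fluctuations, and it changes neither the one-particle density matrix nor the pair density. The construction is a variant of the coherent state method of \cite{LS06}. The idea of reducing correlations by conditioning is familiar from \cite{BH,El}. We then complete a square in the interaction, as in \cite{BFS,FS,NNRT}, and another one in the kinetic energy. For the upper bound we multiply a GP minimizer by a Jastrow factor with a long-range part of Reatto--Chester type \cite{RC}. Its correlations are controlled by the spectral gap criterion for classical gases of \cite{BCDP,KKO}. The vortex energy is evaluated by standard Ginzburg--Landau methods \cite{SS}, using a theorem of \cite{BJOS}.

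Section 2 contains the definitions and the main results. Section 3 treats the GP functional. In Section 4 we prove the lower and upper bounds on the quantum mechanical (QM) energy and deduce the convergence of the density. Elementary properties of the scaled trap are verified in the Appendix.

\section{General Setting and Main Results}

In the rotating frame the Hamiltonian, acting on symmetric functions in $L^2(\R^{3N})$, is
\begin{equation}
H_N=\sum_{j=1}^N\Big(\big[-i\nabla_j-A_\Omega(x_j)\big]^2+W_\Omega(x_j)\Big)+\sum_{i<j}v(x_i-x_j).
\end{equation}
Here $A_\Omega(x)=\frac12\Omega\,e_z\wedge x$ with $\Omega\ge0$, and $W_\Omega(x)=V(x)-\frac14\Omega^2|e_z\wedge x|^2$. The trap $V\in C^2(\R^3)$ is homogeneous of order $s>2$ and positive away from the origin. The interaction is $v(x)=a^{-2}v_1(|x|/a)$, where $v_1$ is a fixed measurable function with values in $[0,\infty]$, finite range and scattering length one. We denote the ground state energy by $\QM$.

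With $g=4\pi Na$, the GP and TF energies are
\begin{align*}
\GP&=\min_{\|\phi\|_2=1}\int\big\{|(\nabla-iA_\Omega)\phi|^2+W_\Omega|\phi|^2+g|\phi|^4\big\},\\
\TF&=\min_{\rho\ge0,\ \|\rho\|_1=1}\int\big\{W_\Omega\rho+g\rho^2\big\}.
\end{align*}
The TF minimizer is $\rtf=(2g)^{-1}[\mu+\min W_\Omega-W_\Omega]_+$, where $\mu=2g\|\rtf\|_\infty$ is the chemical potential measured from the bottom of $W_\Omega$. We use three dimensionless parameters,
\begin{equation}
\omega=g^{-\frac{s-2}{2s+6}}\,\Omega,\qquad Y=Na^3\|\rtf\|_\infty,\qquad
\eps=\mu^{-1}\max\big\{g^{\frac{s-2}{2s+6}},\Omega\big\}.
\end{equation}
As in \cite{BCPY}, the cases $\omega\ll1$, $\omega\sim1$ and $\omega\gg1$ are called slow, rapid and ultrarapid rotation. The LHY energy per particle is
\begin{equation}
\LHY=\frac{128}{15\sqrt\pi}\;g\int(\rtf)^2\,\big(Na^3\rtf\big)^{1/2}.
\end{equation}

By the \emph{TF limit} we mean any sequence of parameters $(N,a,\Omega)$ along which
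\begin{equation}
Y\to0\qquad\text{and}\qquad\eps\to0 .
\end{equation}
No relation between the two rates is required, and $N\to\infty$ follows. If $\omega$ is unbounded along the sequence, we also assume the doubling property
\begin{equation}\label{D}
\big|\{W_1\le\min W_1+2t\}\big|\le C\,\big|\{W_1\le\min W_1+t\}\big|\qquad\text{for small }t>0 .
\end{equation}
It holds whenever these volumes behave like a power of $t$, for instance for $V=|x|^s$ and for $V=\sum_ic_i|x_i|^s$. In the TF limit $\LHY$ is of the exact order $\mu\sqrt Y$.

The condition $Y\to0$ is the diluteness condition of \cite{BCPY}. For bounded $\omega$ one has $\eps\sim g^{-(s+2)/(2s+6)}$, so that $\eps\to0$ just means $g\to\infty$. For $\omega\ge1$ it means $\Omega\ll\mu$, which for $V=|x|^s$ reads $\Omega\ll g^{(s-2)/2}$. We do not treat faster rotation. There the kinetic energy per particle, which is at least $\Omega$, is no longer a small correction to $\TF-\min W_\Omega\le\mu$.

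\begin{theorem}[QM energy asymptotics to second order]\label{T1}
In the TF limit, if $\omega/(\eps|\log\eps|)\to\infty$, then
\begin{equation}\label{main}
N^{-1}\QM=\TF+\big(1+o(1)\big)\Big(\frac\Omega2\log\frac\mu\Omega+\LHY\Big).
\end{equation}
Without the condition on $\omega$, \eqref{main} holds with an additional remainder $O(\mu\eps^2|\log\eps|^2)$.
\end{theorem}

The condition on $\omega$ says that $\Omega$ is far above the velocity at which the first vortices are expected \cite{Af}. It is automatic for rapid and ultrarapid rotation. For comparison, Theorem 2.1 of \cite{BCPY} has an error $o(\mu)$ for bounded $\omega$, and the larger error $o(|\min W_\Omega|)$ for $\omega\to\infty$.

Theorem \ref{T1} follows from a direct comparison with GP theory, which needs no lower bound on $\omega$.

\begin{theorem}[QM energy and GP energy]\label{T2}
In the TF limit,
\begin{equation}\label{main2}
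N^{-1}\QM=\GP+\big(1+o(1)\big)\LHY+O\Big(\mu\sqrt{N^{-1}\log N}\Big).
\end{equation}
The last term is $o(\LHY+\mu\eps^2)$.
\end{theorem}

We show in Theorem \ref{TGP} that the logarithmic term in \eqref{main} is asymptotically $\GP-\TF$. This answers the question of \cite{Y08}. Under the hypotheses of \eqref{main},
\[
\frac{N^{-1}\QM-\TF}{\GP-\TF}\to1\qquad\text{if and only if}\qquad\sqrt Y\ll\frac\Omega\mu\log\frac\mu\Omega .
\]
For fixed $\omega>0$ the condition is $g\ll(N\log N)^{(s+3)/(2s+4)}$, whereas the gas is dilute as long as $g\ll N^{(2s+6)/(3s+6)}$.

Our last result concerns the one-particle density $\rho_\Psi$ of a wave function $\Psi$, normalized to have integral one.

\begin{theorem}[QM density asymptotics]\label{T3}
In the TF limit, every normalized bosonic $\Psi$ satisfies
\[
\|\rho_\Psi-\rtf\|_1^2\le C\Big(\mu^{-1}\big[N^{-1}\langle\Psi,H_N\Psi\rangle-\TF\big]_++\sqrt Y\Big).
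\]
For ground states the right side is $O(\eps|\log\eps|+\sqrt Y)$.
\end{theorem}

In \cite{BCPY} the convergence of the density is weak for bounded $\omega$, and for $\omega\to\infty$ only concentration near the minima of $W_\Omega$ is shown.

All estimates below hold far enough along the sequence. Unless stated otherwise, the constants $C,c>0$ depend only on $V$, on the range of $v_1$ and, if \eqref{D} is not assumed, on $\sup\omega$.

\section{From GP to TF}

\subsection{Scaling}

From now on we measure lengths in units of the healing length $\mu^{-1/2}$ and energies in units of $\mu$, and we subtract $\min W_\Omega$ from the trap. We keep the symbols $a$, $v$, $H_N$, $\QM$, etc. Then $a=\sqrt{8\pi Y}\to0$, and the one-particle Hamiltonian is $h_U=h+U$, where
\begin{gather*}
h=-D^2,\qquad D=\nabla-iA_\beta,\qquad\beta=\Omega/\mu=\eps\min\{\omega,1\},\\
U(x)=\mu^{-1}\big(W_\Omega(x/\sqrt\mu)-\min W_\Omega\big)\ge0 .
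\end{gather*}
We put
\[
\alpha=8\pi a,\qquad m=[1-U]_+,\qquad\V=\int m=\alpha N .
\]
In these units $\rtf=m/\V$ and
\begin{equation}\label{units}
N\TF=N-\frac1{2\alpha}\int m^2,\qquad N\LHY=c_L\int m^{5/2},\qquad c_L=\frac{2\sqrt2}{15\pi^2}.
\end{equation}
The constant $c_L$ comes from Bogoliubov's integral:
\begin{equation}\label{I}
c_Lt^{5/2}=\int I(p,t)\ddp,\qquad I(p,t)=\frac12\Big(\sqrt{p^4+2tp^2}-p^2-t\Big)+\frac{t^2}{4p^2}.
\end{equation}
By Taylor's formula, $0\le I(p,t)\le t^3/(4p^4)$. The following lemma is proved in the Appendix.

\begin{lemma}[The scaled trap]\label{LU}
We have
\[
|\nabla U|\le C\eps(1+U),\qquad|\Delta U|\le C\eps^2(1+U),\qquad\int e^{-U}\le C\V,\qquad\V\ge c\eps^{-3}.
\]
\end{lemma}

In particular $|\{U\le2\}|\le C\V$ and $|\nabla m|\le C\eps$. By H\"older's inequality $c\V\le\int m^{5/2}\le\V$. Thus the total LHY energy is of order $\V$.

Define
\begin{align*}
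\cR[\phi]&=\int\Big\{|D\phi|^2+[U-1]_+|\phi|^2+\tfrac12(|\phi|^2-m)^2\Big\},\\
\cR_*[\phi]&=\cR[\phi]-\tfrac12\int[|\phi|^2-3]_+^2,
\end{align*}
and $R=\min\{\cR[\phi]:\|\phi\|_2^2=\V\}$. Completing the square gives $\GP-\TF=R/\V$. The truncated functional $\cR_*$ will appear in the many-body lower bound. Its nonlinear term is at least $\frac12\min\{d,d^2\}$, where $d=||\phi|^2-m|$. Treating $\{U\le2\}$ and its complement separately, we find
\begin{equation}\label{L1}
\int\big||\phi|^2-m\big|\le C\Big(\cR_*[\phi]+\sqrt{\V\,\cR_*[\phi]}\Big).
\end{equation}
The right side of \eqref{L1} also bounds the modulus of
\begin{equation}\label{der}
\frac d{dt}\Big|_{t=1}\cR_*[\sqrt t\,\phi]=\int\Big\{|D\phi|^2+\big([U-1]_++\min\{|\phi|^2,3\}-m\big)|\phi|^2\Big\}.
\end{equation}
Gronwall's inequality therefore gives, for $\frac12\le t\le2$ and $\cR_*[\phi]\le\V$,
\begin{equation}\label{scal}
\cR_*[\sqrt t\,\phi]^{1/2}\le\cR_*[\phi]^{1/2}+C|t-1|\V^{1/2}.
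\end{equation}

\subsection{The Vortex Energy}

\begin{theorem}[GP energy asymptotics]\label{TGP}
In the TF limit,
\begin{equation}\label{GPup}
0\le R/\V\le\big(\tfrac12+o(1)\big)\beta|\log\beta|+C\eps^2|\log\eps| .
\end{equation}
If $\beta/(\eps^2|\log\eps|)\to\infty$, then $R/\V=(\frac12+o(1))\beta|\log\beta|$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} In the plane orthogonal to $e_z$ take a square lattice with cells of area $2\pi/\beta$, and let $d$ be the distance to it. Let $k$ be a periodic solution of $\Delta k=2\pi\sum_y\delta_y-\beta$, the sum running over the lattice. By scaling, $|\nabla k|\le d^{-1}+C\sqrt\beta$. The field $A_\beta+\nabla^\perp k$ has curl $2\pi\sum_y\delta_y$, so it is the gradient of a phase $\vartheta$ defined modulo $2\pi$ off the lattice. Put $u=\min\{d,1\}e^{i\vartheta}$, or $u=1$ if $\beta=0$. The functions $|Du|^2$ and $1-|u|^2$ are periodic, with averages at most $\frac12\beta|\log\beta|+C\beta$ and $C\beta$ respectively.

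Let $m_*=m^2/(m+\eps)$. Then $0\le m-m_*\le\eps$, and by partial integration
\[
\int|\nabla\sqrt{m_*}|^2\le\int\frac{|\nabla m|^2}{m+\eps}=\int\Delta U\,\log(1+m/\eps)\le C\eps^2|\log\eps|\,\V .
\]
Take $\phi=\sqrt{m_*}\,u$ and average over the translations of the lattice. The cross term $\nabla m_*\cdot\nabla|u|^2$ averages to zero. Hence some translation satisfies
\[
\cR[\phi]+\int m_*(1-|u|^2)\le e_0\V,\qquad e_0=\tfrac12\beta|\log\beta|+C\beta+C\eps^2|\log\eps| .
\]
In particular $\|\phi\|_2^2=(1-O(\eps+e_0))\V$. We normalize $\phi$ and use \eqref{scal}, noting that $\cR=\cR_*$ on the functions involved. Since $\eps+e_0=o(\sqrt{e_0})$, this proves \eqref{GPup}.

\emph{Lower bound.} We use the following special case of \cite[Theorem 2(i)]{BJOS}. Let $Q$ be the open unit cube and let $\epsilon\to0$. Suppose that $u_\epsilon\in H^1(Q;\mathbb C)$ satisfies
\[
E_\epsilon=\int_Q\Big\{|\nabla u_\epsilon|^2+\frac1{2\epsilon^2}(1-|u_\epsilon|^2)^2\Big\}=O(|\log\epsilon|^2).
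\]
Then, along a subsequence, $|\log\epsilon|^{-1}\,\mathrm{Im}(\bar u_\epsilon\nabla u_\epsilon)$ converges weakly in $L^{4/3}$ to some $\vec\jmath\in L^2$ whose curl is a finite measure, and
\[
\liminf|\log\epsilon|^{-2}E_\epsilon\ge\|\vec\jmath\,\|_2^2+|\curl\vec\jmath\,|(Q).
\]

Fix a small $\delta>0$ and a large $\Lambda$. Divide space into cubes of side $l$, where $\beta l^2=\frac12\Lambda|\log\beta|$. Our assumption gives $\eps l\to0$. On a cube where $m_i=\min m\ge\delta$, write $\phi=\sqrt m\,u$. There the integrand of $\cR$ is at least
\[
(1-\delta)\,m_i\Big\{|Du|^2+\frac\delta2(1-|u|^2)^2\Big\}-C_\delta\,\eps^2|\phi|^2 .
\]
After a scaling and a gauge transformation, the integral of the braces over the cube becomes
\begin{equation}\label{cell}
l\int_Q\Big\{|(\nabla-i\beta l^2A_1)u|^2+\frac1{2\epsilon^2}(1-|u|^2)^2\Big\},\qquad\epsilon^{-2}=\delta l^2 .
\end{equation}
Here $|\log\epsilon|=(\frac12+o(1))|\log\beta|$ and $\beta l^2=(\Lambda+o(1))|\log\epsilon|$. Comparison with $u=1$ shows that the quoted theorem applies to the minimizers of \eqref{cell}. Expand the square. The minimum of \eqref{cell}, divided by $l|\log\epsilon|^2$, is then asymptotically at least
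\[
\|\vec\jmath-\Lambda A_1\|_2^2+\int\chi\,e_z\cdot\curl\vec\jmath\ \ge\ \Lambda\int\chi-\tfrac14\|\nabla\chi\|_2^2
\]
for every $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$. For suitable $\chi$ and $\Lambda$ this exceeds $(1-\delta)\Lambda$. So \eqref{cell} is at least $\frac12(1-\delta)l^3\beta|\log\beta|$. Finally $\sum_im_il^3\ge(1-C\delta)\V$ and $\eps^2=o(\beta)$, and $\delta$ is arbitrary.
\end{proof}

\begin{lemma}[The truncated functional]\label{LT}
The value $R$ is attained by a function with $|\phi|^2\le2$. Moreover, uniformly in $\phi$ of arbitrary norm,
\begin{equation}\label{mass}
\cR_*[\phi]\ge R-o(1)\,\big|\|\phi\|_2^2-\V\big| .
\end{equation}
\end{lemma}

\begin{proof}
Since $h_U$ has compact resolvent, $\cR_*$ has a minimizer $\phi$ subject to $\|\phi\|_2^2=\V$. It solves $(h_U+\min\{|\phi|^2,3\})\phi=\mu'\phi$. The number $(\mu'-1)\V$ equals \eqref{der}, which is $o(\V)$ because $\cR_*[\phi]\le R=o(\V)$. Hence $\mu'\le2$, and Kato's inequality gives
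\[
-\Delta|\phi|\le\big(2-\min\{|\phi|^2,3\}\big)|\phi| .
\]
Testing with $[|\phi|-\sqrt2]_+$ yields $|\phi|^2\le2$. Thus $\cR[\phi]=\cR_*[\phi]$, and the two constrained minima coincide.

For \eqref{mass} we may assume $\cR_*[\phi]<R$. Then $t=\V/\|\phi\|_2^2$ tends to one by \eqref{L1}, and \eqref{scal} gives $R-\cR_*[\phi]\le C\sqrt{R\V}\,|t-1|$.
\end{proof}

\section{Proofs of the QM Limit Theorems}

We may assume that $v$ is bounded. Indeed, replace $v$ by $\min\{v,k\}$ and let $k\to\infty$ for a fixed member of the sequence. The ground state energy and the scattering length converge, by monotone convergence and compactness, and the GP and TF quantities are continuous in $a$. The estimates below use no bound on $v$ except that its range is at most $Ca$.

Let $G_K(x)=e^{-K|x|}/(4\pi|x|)$. Let $f$ be the scattering solution, so that $2\Delta f=vf$ and $f\to1$ at infinity. It is positive, $C^1$, radial and increasing. We write $vf=\alpha q$. Then $q$ is a radial probability density supported in $\{|x|\le Ca\}$, and
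\begin{equation}\label{f}
1-f=\frac\alpha2\,G_0*q\le\frac a{|x|},\qquad|\nabla f|\le\frac a{|x|^2},
\end{equation}
with equalities outside the range of $v$.

\subsection{Decomposition of Many-Body States}

Let $P_\ell=1(h_U\le\ell)$ and $Q_\ell=1-P_\ell$. Since $P_\ell\le e^{\ell-h_U}$, the diamagnetic and Golden--Thompson inequalities and Lemma \ref{LU} give
\begin{equation}\label{P}
P_\ell(x,x)\le e^\ell,\qquad\Tr P_\ell\le Ce^\ell\,\V .
\end{equation}
Fix $\theta\in(0,1]$, the strength of the measurement, and put
\[
L=\log\log(1/a),\qquad\Theta=\theta\,e^{-h_U}P_L .
\]
Then $0\le\Theta\le\theta$ as an operator, and $|\Theta(x,y)|\le\theta$ for its kernel.

\begin{lemma}[Conditioning on a weak measurement]\label{LM}
Let $\Psi$ be a normalized bosonic $N$-particle function of finite energy. There are commuting annihilation operators $\psi(x)$ on a Fock space with
\[
[\psi(x),\psi^*(y)]=\delta(x-y)+\Theta(x,y),
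\]
a random unit vector $\Phi$ with at most $N$ particles, and a random function $u\in\operatorname{ran}P_L$, with the following properties.
\begin{itemize}
\item[(a)] $\E\langle\psi(y)\Phi,\psi(x)\Phi\rangle$ is the one-particle density matrix of $\Psi$, with trace $N$, and $\E\|\psi(x)\psi(y)\Phi\|^2$ is its pair density, with integral $N(N-1)$.
\item[(b)] $\E\big|\int\|\psi(x)\Phi\|^2dx-N\big|\le\sqrt N$.
\item[(c)] For $\ell\le L$ let $\nu_\ell(x)=(P_\ell(\psi-u))(x)$. For $k=1,2$, and for $X=1$ or $X=\psi(y)$,
\[
\E\|\nu_\ell(x)^kX\Phi\|^2\le k!\,\big(2\theta^{-1}e^\ell P_\ell(x,x)\big)^k\,\E\|X\Phi\|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ be an orthonormal basis of $\operatorname{ran}P_L$ consisting of eigenfunctions of $h_U$, with $\Theta e_j=\theta_je_j$. Let $\mathsf a(x)$ be the usual annihilation operators and $\mathsf a_j=\mathsf a(e_j)$. Adjoin $d$ bosonic modes $\mathsf b_j$, and let $\hat\Psi$ be the tensor product of $\Psi$ with their vacuum. Define
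\[
\psi(x)=\mathsf a(x)+\sum_j\sqrt{\theta_j}\,e_j(x)\mathsf b_j,\qquad
\mathsf c_j=\frac{\sqrt{\theta_j}\,\mathsf a_j-\mathsf b_j}{\sqrt{1+\theta_j}} .
\]
The $\mathsf c_j$ satisfy the canonical commutation relations and commute with $\psi$ and $\psi^*$. The enlarged Fock space is therefore the tensor product of the Fock space of the $\mathsf c_j$ and a Fock space on which $\psi$ acts.

Let $|z\rangle$, $z\in\mathbb C^d$, be the normalized coherent states of the $\mathsf c_j$. Let $\hat\Psi_z=\langle z|\hat\Psi\rangle$ be the partial scalar product. Choose $z$ with probability $\pi^{-d}\|\hat\Psi_z\|^2dz$ and put
\[
\Phi=\hat\Psi_z/\|\hat\Psi_z\|,\qquad u=\sum_j\kappa_jz_je_j,\qquad\kappa_j=(1+\theta_j^{-1})^{1/2}.
\]
Then $\E\langle\Phi,B\Phi\rangle=\langle\hat\Psi,B\hat\Psi\rangle$ for every polynomial $B$ in $\psi$ and $\psi^*$. Since $\mathsf b_j\hat\Psi=0$, this gives (a). It also gives (b), because
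\[
\Big(\int\psi^*\psi-N\Big)\hat\Psi=\sum_j\sqrt{\theta_j}\,\mathsf b_j^*\mathsf a_j\hat\Psi
\]
has squared norm at most $\theta N$.

For (c) let $B=(P_\ell\psi)(x)$ and $\mathsf c=\sum\kappa_je_j(x)\mathsf c_j$, summed over $e_j\in\operatorname{ran}P_\ell$. Then $B-\mathsf c$ is a linear combination of the $\mathsf b_j$, so it annihilates $X\hat\Psi$. Also $[\mathsf c,\mathsf c^*]\le2\theta^{-1}e^\ell P_\ell(x,x)$. Integration against $\pi^{-d}|z\rangle\langle z|\,dz$ turns a monomial in $(P_\ell u)(x)$ and its conjugate into the corresponding antinormally ordered monomial in $\mathsf c$ and $\mathsf c^*$. Normal ordering yields
\[
\E\|\nu_\ell(x)^kX\Phi\|^2=\sum_{i=0}^k\binom ki^2i!\,[\mathsf c,\mathsf c^*]^i\,\|(B-\mathsf c)^{k-i}X\hat\Psi\|^2 ,
\]
and only the term $i=k$ survives.
\end{proof}

We split the field into its conditional mean and a fluctuation:
\begin{gather*}
\phi(x)=\sqrt\alpha\,\langle\Phi,\psi(x)\Phi\rangle,\qquad\eta=\psi-\phi/\sqrt\alpha,\\
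\gamma(x,y)=\langle\eta(y)\Phi,\eta(x)\Phi\rangle,\qquad\varrho(x)=\gamma(x,x).
\end{gather*}
Then $\eta(x)\Phi\perp\Phi$, and by (a)
\begin{equation}\label{dens}
N\rho_\Psi=\E\big(\alpha^{-1}|\phi|^2+\varrho\big),\qquad\E\|\phi\|_2^2\le\V .
\end{equation}
For $\nu=\nu_\ell(x)$ and any vector $\xi$ we have $\|\nu\xi\|^4\le\|\xi\|^2\|\nu^*\nu\xi\|^2$ and $\|\nu^*\nu\xi\|^2=\|\nu^2\xi\|^2+[\nu,\nu^*]\|\nu\xi\|^2$. Hence
\begin{equation}\label{interp}
\|\nu\xi\|^2\le\|\xi\|\,\|\nu^2\xi\|+2P_\ell(x,x)\|\xi\|^2 .
\end{equation}
Moreover $(P_\ell\eta)(x)=\nu-\langle\Phi,\nu\Phi\rangle$, so that $(P_\ell\gamma P_\ell)(x,x)\le\|\nu\Phi\|^2$. From (c), \eqref{P} and \eqref{interp} we obtain
\begin{equation}\label{low}
\E\Tr P_\ell\gamma\le C\theta^{-1}e^{2\ell}\V,\qquad\E\int(P_\ell\gamma P_\ell)(x,x)^2dx\le C\theta^{-2}e^{4\ell}\V .
\end{equation}

\subsection{Lower Bound on the QM Energy}

One-particle operators act on vector-valued functions such as $\eta\Phi:x\mapsto\eta(x)\Phi$, and $\langle\eta\Phi,B\eta\Phi\rangle=\Tr B\gamma$. For a vector-valued function $\Xi(x,y)$ we write
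\[
\|\Xi\|_q^2=\iint q(x-y)\|\Xi(x,y)\|^2,\qquad\zeta_\Xi(x)=\int q(x-y)\,\eta^*(y)\,\Xi(x,y)\,dy .
\]
Suppose that $B$ has a kernel with $|B(x,x')|\le b(x-x')$, where $b$ is even and integrable. In $\langle\zeta_\Xi,B\zeta_\Xi\rangle$ insert $\eta(y)\eta^*(y')=\delta(y-y')+\Theta(y,y')+\eta^*(y')\eta(y)$. Applying $2|\langle\xi,\xi'\rangle|\le\|\xi\|^2+\|\xi'\|^2$ to each of the three terms gives
\begin{equation}\label{NO}
|\langle\zeta_\Xi,B\zeta_\Xi\rangle|\le\iint q(x-y)\,(b*q)(x-y)\,\|\Xi(x,y)\|^2+\theta\|b\|_1\|\Xi\|_q^2+T_b(\Xi),
\end{equation}
where
\[
T_b(\Xi)=\iiint q(x-y)\,(b*q)(x-y')\,\|\eta(y')\Xi(x,y)\|^2\,dx\,dy\,dy' .
\]

Fix $K\ge4$ and let $S=K^2(h+K^2)^{-1}$. By the diamagnetic inequality, $|S(x,y)|\le S_0(x-y)$, where $S_0=K^2G_K$ has integral one. Let $w=\phi\,\min\{1,\sqrt3/|\phi|\}$ and
\[
\Xi_0(x,y)=w(x)w(y)\Phi,\qquad\Xi'(x,y)=\big(\phi(x)\eta(y)+\phi(y)\eta(x)\big)\Phi .
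\]
Note that $T_b(\Xi_0)\le9\|b\|_1\Tr\gamma$ and $\|\Xi_0\|_q^2\le3\|\phi\|_2^2$.

\begin{lemma}[Completing the squares]\label{LS}
Let $\Xi=\Xi_0+\sqrt\alpha\,\Xi_1$, where $\Xi_1(x,y)\perp\Phi$, and suppose that $\|\Xi_1\|_q^2$ and $T_{G_K}(\Xi_1)$ have finite expectation. Then
\begin{multline}\label{master}
\langle\Psi,H_N\Psi\rangle-N\TF\ge\E\Big\{\frac{1-Ca^2}\alpha\,\cR_*[\phi]+\Tr\big(hS+U-1-5K^{-2}\big)\gamma+\re\langle\zeta_\Xi,S\eta\Phi\rangle\\
+\Big(\frac K{16\pi}-\frac1{K^2}\Big)\|\Xi_0\|_q^2+\re\langle\Xi_1,\Xi'\rangle_q-\tfrac12\|\Xi_1\|_q^2-\alpha T_{G_K}(\Xi_1)\Big\}.
\end{multline}
\end{lemma}

\begin{proof}
By Lemma \ref{LM}(a), $\langle\Psi,H_N\Psi\rangle$ is the expectation of
\[
\alpha^{-1}\langle\phi,h_U\phi\rangle+\Tr h_U\gamma+\tfrac12\iint v(x-y)\|\psi(x)\psi(y)\Phi\|^2 .
\]
We have $\psi(x)\psi(y)\Phi=\alpha^{-1}\phi(x)\phi(y)\Phi+\alpha^{-1/2}\Xi'+\eta(x)\eta(y)\Phi$. Expanding
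\[
v(x-y)\,\big\|\psi(x)\psi(y)\Phi-\alpha^{-1}f(x-y)\Xi(x,y)\big\|^2\ge0
\]
shows that the interaction term is at least
\begin{equation}\label{sq1}
\frac1\alpha\iint q\,|w\phi|(x)\,|w\phi|(y)+\re\langle\Xi_1,\Xi'\rangle_q+\re\langle\zeta_\Xi,\eta\Phi\rangle-\frac1{2\alpha}\iint qf\|\Xi\|^2 .
\end{equation}
Expanding $\|(h+K^2)^{-1/2}(h\eta\Phi+\frac12\zeta_\Xi)\|^2\ge0$ gives
\begin{equation}\label{sq2}
\Tr h\gamma+\re\langle\zeta_\Xi,\eta\Phi\rangle\ge\Tr hS\gamma+\re\langle\zeta_\Xi,S\eta\Phi\rangle-\tfrac14\langle\zeta_\Xi,(h+K^2)^{-1}\zeta_\Xi\rangle .
\end{equation}
We bound the last term by \eqref{NO} with $b=G_K$. On the support of $q$, \eqref{f} gives
\[
\tfrac14\,G_K*q\le\frac{1-f}{2\alpha}-\frac K{16\pi}+CK^2a .
\]
Thus $f$ cancels between the last terms of \eqref{sq1} and \eqref{sq2}. Since $\|\Xi\|_q^2=\|\Xi_0\|_q^2+\alpha\|\Xi_1\|_q^2$ and $K/(16\pi)\ge K^{-2}$, the sum of these two terms is at least
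\[
\Big(-\frac1{2\alpha}+\frac K{16\pi}-\frac1{K^2}\Big)\|\Xi_0\|_q^2-\tfrac12\|\Xi_1\|_q^2-5K^{-2}\Tr\gamma-\alpha T_{G_K}(\Xi_1).
\]

It remains to collect the terms with the factor $\alpha^{-1}$. We have $\|\Xi_0\|_q^2\le\int|w|^4$. Also $|\nabla|w\phi||\le2\sqrt3\,|D\phi|$, so the first double integral in \eqref{sq1} is at least $\int|w\phi|^2-Ca^2\|D\phi\|_2^2$. Finally,
\[
\langle\phi,h_U\phi\rangle+\int\big(|w\phi|^2-\tfrac12|w|^4\big)=\cR_*[\phi]+\|\phi\|_2^2-\tfrac12\int m^2 .
\]
Now use $\alpha^{-1}\E\|\phi\|_2^2=N-\E\Tr\gamma$ and \eqref{units}.
\end{proof}

\begin{lemma}[A priori bound]\label{LA}
There are $K_0,c,C$, independent of $K$ and $\theta$, such that for each fixed $K\ge K_0$
\begin{equation}\label{apriori}
\langle\Psi,H_N\Psi\rangle-N\TF\ge\E\Big\{\frac{1-Ca^2}\alpha\,\cR_*[\phi]+\Tr\gamma+cK^2\Tr Q_{K^2}\gamma\Big\}-C(K+\theta^{-1})\V .
\end{equation}
\end{lemma}

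\begin{proof}
Take $\Xi_1=0$ in \eqref{master}. By the Cauchy--Schwarz inequality and \eqref{NO} with $b=S_0*G_1\le K/(4\pi)$,
\begin{align*}
|\langle\zeta_\Xi,S\eta\Phi\rangle|&\le\tfrac12\Tr(h+1)S\gamma+\tfrac12\langle\zeta_\Xi,S(h+1)^{-1}\zeta_\Xi\rangle\\
&\le\tfrac12\Tr hS\gamma+C\Tr\gamma+CK\|\phi\|_2^2 .
\end{align*}
We are left with $\Tr(\frac12hS+U-C)\gamma$. The operator $B=K^2h_U/(h_U+K^2)$ satisfies
\[
\langle\xi,B\xi\rangle=\min_{\xi'}\big\{\langle\xi',h_U\xi'\rangle+K^2\|\xi-\xi'\|^2\big\}.
\]
The choice $\xi'=S\xi$ gives $B\le hS+SUS$. Since $|S\xi|^2\le S_0*|\xi|^2$, Lemma \ref{LU} gives $SUS\le S_0*U\le C(1+U)$. Hence $\frac12hS+U-C\ge4cB-C_1$. Now $B\ge\frac12K^2Q_{K^2}$ and $B\ge\frac12K_0^2Q_{K_0^2}$. If $cK_0^2\ge C_1+1$, then
\[
4cB-C_1\ge1+cK^2Q_{K^2}-(C_1+1)P_{K_0^2}.
\]
We conclude by \eqref{dens} and \eqref{low}.
\end{proof}

\begin{proposition}[Lower bound on the QM energy]\label{PL}
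In the TF limit,
\[
\QM\ge N\GP+c_L\int m^{5/2}-o(\V)-\sqrt N .
\]
\end{proposition}

\begin{proof}
Let $\Psi$ be a ground state. Fix a large $K$ and put $\theta=K^{-3/2}$. In this proof the symbols $o$ and $O$ may depend on $K$, but the constants $C$ do not.

\emph{Step 1: size of the fluctuations.} We may assume $\QM\le N\GP+\V-\sqrt N$, since otherwise the claim holds. By \eqref{mass} and Lemma \ref{LM}(b),
\begin{equation}\label{class}
\frac{1-Ca^2}\alpha\,\E\cR_*[\phi]\ge N(\GP-\TF)-o(1)\big(\V+\sqrt N+\E\Tr\gamma\big).
\end{equation}
Apply Lemma \ref{LA} with $K_0$ and with $\sqrt\ell$ in place of $K$. Using \eqref{class} and $R=o(\V)$, we obtain for each fixed $\ell\ge K_0^2$
\begin{equation}\label{ap}
\E\Tr\gamma\le C\theta^{-1}\V,\qquad\E\Tr Q_\ell\gamma\le C\theta^{-1}\ell^{-1/2}\V,\qquad\E\cR_*[\phi]=o(\V).
\end{equation}
In particular, by \eqref{L1} and since $L\to\infty$,
\begin{equation}\label{ap2}
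\E\Big(\Tr Q_L\gamma+\|D\phi\|_2^2+\int\big||\phi|^2-m\big|\Big)=o(\V).
\end{equation}
We have $\varrho(x)\le2(P_\ell\gamma P_\ell)(x,x)+2(Q_\ell\gamma Q_\ell)(x,x)$. Use \eqref{low} and \eqref{ap}, and let $\ell\to\infty$ last. This shows, for uniformly bounded random functions $k\ge0$, that
\begin{equation}\label{EI}
\E\int k=o(\V)\quad\Longrightarrow\quad\E\int k\varrho=o(\V).
\end{equation}

\emph{Step 2: choice of $\Xi_1$.} Let $\nu=\nu_L$ and $\sigma=P_L\eta=\nu-\langle\Phi,\nu\Phi\rangle$. Let $\chi$ be the indicator function of the random set where $|\phi(x)|^2\le3$ and $\|\nu(x)^2\Phi\|\le a^{-1/4}$. We take
\[
\Xi_1(x,y)=\chi(x)\chi(y)\big(\phi(x)\sigma(y)+\phi(y)\sigma(x)\big)\Phi .
\]
Recall that $e^L=\log(1/a)$. Lemma \ref{LM}(c), \eqref{P} and \eqref{ap2} give $\E|\{\chi=0\}|=o(\V)$. Where $\chi(x)=1$, \eqref{interp} gives $\|\sigma(x)\Phi\|^2\le\|\nu(x)\Phi\|^2\le2a^{-1/4}$. With $\xi=\eta(y)\Phi$ it also gives
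\[
\chi(x)\|\sigma(x)\eta(y)\Phi\|^2\le Ca^{-1/4}\varrho(y)+2\varrho(y)^{1/2}\Big(\|\nu(x)^2\psi(y)\Phi\|+a^{-1/4}\alpha^{-1/2}|\phi(y)|\Big).
\]
By Lemma \ref{LM}(c) and \eqref{dens}, the expectation of the right side is at most $Ca^{-1/4}(N\rho_\Psi(y)\,\E\varrho(y))^{1/2}$, uniformly in $x$. Therefore, for any fixed $b$,
\begin{equation}\label{T}
\alpha\,\E T_b(\Xi_1)\le C\|b\|_1\,a^{3/4}(N\,\E\Tr\gamma)^{1/2}=O(a^{1/4}\V).
\end{equation}
This disposes of the last term in \eqref{master}. Next, $\|\Xi_1\|_q^2\le12\Tr\gamma$. Thus \eqref{NO}, with the bounded function $b=S_0*S_0$, and \eqref{T} give $\alpha\E\|S\zeta_{\Xi_1}\|^2=o(\V)$. Replacing $\zeta_\Xi$ by $\zeta_{\Xi_0}$ in \eqref{master} therefore costs only $o(\V)$.

By \eqref{ap2} we have $\E\|(\eta-\sigma)\Phi\|^2=o(\V)$, and hence $\E\re\langle\Xi_1,\Xi'\rangle_q=\E\|\Xi_1\|_q^2+o(\V)$. The parallelogram identity gives
\begin{multline*}
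\tfrac12\|\Xi_1\|_q^2=2\int\chi\,\big(q*(\chi|\phi|^2)\big)\,\|\sigma(x)\Phi\|^2dx\\
-\tfrac12\iint q\,\chi(x)\chi(y)\big\|\big(\phi(x)\sigma(y)-\phi(y)\sigma(x)\big)\Phi\big\|^2 .
\end{multline*}
Let $\tau_0(x,y)=\exp(i\int_y^xA_\beta)$, the integral being taken along the segment. Every scalar or vector-valued $\xi$ satisfies $\iint q\|\xi(x)-\tau_0\xi(y)\|^2\le Ca^2\|D\xi\|^2$. Moreover,
\[
\tau_0\big(\phi(x)\sigma(y)-\phi(y)\sigma(x)\big)=\phi(x)\big(\tau_0\sigma(y)-\sigma(x)\big)+\big(\phi(x)-\tau_0\phi(y)\big)\sigma(x).
\]
So the double integral is at most $Ca^2(L\Tr\gamma+a^{-1/4}\|D\phi\|_2^2)$. In the single integral we may replace $\|\sigma(x)\Phi\|^2$ by $\varrho$, and then its coefficient by $m$, using \eqref{ap2} and \eqref{EI}. Thus
\[
\E\big\{\re\langle\Xi_1,\Xi'\rangle_q-\tfrac12\|\Xi_1\|_q^2\big\}=2\,\E\int m\varrho+o(\V).
\]
Also $\E\|\Xi_0\|_q^2=\int m^2+o(\V)$ and $U-1+2m\ge m$. Inserting these facts, \eqref{class} and \eqref{ap} into \eqref{master}, we get
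\begin{equation}\label{red}
\QM\ge N\GP+\E\mathcal Q+\frac K{16\pi}\int m^2-CK^{-1/2}\V-o(\V)-\sqrt N ,
\end{equation}
where
\begin{gather*}
\mathcal Q=\Tr(hS+m)\gamma+\re\iint\overline{k(x,y)}\,\langle\Phi,\eta(x)\eta(y)\Phi\rangle,\\
k(x,y)=\int S(x,x')\,q(x'-y)\,w(x')w(y)\,dx' .
\end{gather*}

\emph{Step 3: reduction to constant coefficients.} Call a random kernel $Z$ \emph{negligible} if $Z(x,y)=O(S_0(x-y))$ and $\E\iint|Z|=o(\V)$. Then $\E|\Tr Z\gamma|=o(\V)$, by $2|\gamma(x,y)|\le\varrho(x)+\varrho(y)$ and \eqref{EI}.

Suppose that in addition $Z(x,y)=O(S_0(x-y)t(y))$, where $t=|w|+1_{\{m>0\}}$. Then $\E\iint|Z|^2=o(\V)$. Indeed, $Z$ is bounded on $\{S_0\le M\}$, while the complement contributes $O(\V\int_{S_0>M}S_0^2)$, and $M$ is arbitrary. The Cauchy--Schwarz inequality and the commutation relations give
\[
\Big|\iint\overline Z\,\langle\Phi,\eta(x)\eta(y)\Phi\rangle\Big|^2\le\Tr\gamma\,\Big(2\iint|Z|^2+O(1)\iint|Z(x,y)|\varrho(y)\Big).
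\]
So such a kernel may also be subtracted from $k$ at the cost $o(\V)$.

Write $\phi=|\phi|e^{i\vartheta}$ with $\vartheta$ measurable, and put $\phi_0=\sqrt m\,e^{i\vartheta}$. By \eqref{ap2}, $\E\|w-\phi_0\|_2^2\le\E\|\phi-\phi_0\|_2^2=o(\V)$. Write $S(x,y)=S_0(x-y)\tau(x,y)$, so that $|\tau|\le1$. Then
\[
\tfrac12\iint S_0\,|\phi(x)-\tau\phi(y)|^2\le\langle\phi,(1-S)\phi\rangle\le K^{-2}\|D\phi\|_2^2 ,
\]
and consequently
\begin{equation}\label{phase}
\E\iint S_0\,\big(|\phi_0(x)-\tau\phi_0(y)|^2+|\phi_0(x)-\tau w(y)|^2\big)=o(\V).
\end{equation}

Divide space into cubes of side $\eps^{-1/2}$. Let $\Lambda_1,\Lambda_2,\dots$ be those on which $m_i=\min m\ge\delta$, where $\delta\to0$ sufficiently slowly. Let $\Lambda_0$ be the rest of space, and let $1_i$ be the indicator function of $\Lambda_i$. On each cube $m-m_i=O(\sqrt\eps)$. The integral of $S_0(x-y)$ over the pairs $x,y$ lying in different sets $\Lambda_i$ is $O(\sqrt\eps\,\V)$. By \eqref{phase}, the kernel
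\[
\big(1-1_0(x)1_0(y)\big)S(x,y)-\sum_{i\ge1}1_i(x)1_i(y)\,S_0(x-y)\,e^{i\vartheta(x)-i\vartheta(y)}
\]
is negligible. The same holds for
\[
k(x,y)-\sum_{i\ge1}m_i\,1_i(x)1_i(y)\,S_0(x-y)\,e^{i\vartheta(x)+i\vartheta(y)} .
\]
To see this, replace in $k$ the factor $\tau(x,x')w(x')$ by $\phi_0(x)$, then $w(y)$ by $\phi_0(y)$, and then $S_0*q$ by $S_0$. Each change has expected $L^1$ norm $o(\V)$. This second kernel is also $O(S_0t)$, because $S_0*q\le2S_0$ by the mean value property of $G_K$.

Recall that $hS=K^2(1-S)$. We drop $1_0hS1_0\ge0$, and we use $m\ge m_i\ge m_i\hat S_0$, where $\hat S_0(p)=K^2/(p^2+K^2)$. With $d_{i,p}=\int_{\Lambda_i}e^{-ip\cdot x-i\vartheta(x)}\eta(x)\,dx$ we arrive at
\[
\E\mathcal Q\ge\E\sum_{i\ge1}\int\hat S_0(p)\Big\{(p^2+m_i)\|d_{i,p}\Phi\|^2+m_i\re\langle\Phi,d_{i,p}d_{i,-p}\Phi\rangle\Big\}\ddp-o(\V).
\]

\emph{Step 4: Bogoliubov's bound.} We have $[d_{i,p},d_{i,p}^*]\le(1+\theta)|\Lambda_i|$. As in \cite{LSo}, expand $\|(c_+d_{i,p}+c_-d_{i,-p}^*)\Phi\|^2\ge0$, where $c_\pm\ge0$ and $2c_\pm^2=p^2+m_i\pm\sqrt{p^4+2m_ip^2}$. This shows that the braces, averaged over $\pm p$, are at least $-(1+\theta)|\Lambda_i|c_-^2$. By \eqref{I},
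\[
c_-^2=\frac{m_i^2}{4p^2}-I(p,m_i),\qquad\int\frac{\hat S_0}{4p^2}\ddp=\frac K{16\pi},\qquad\int(1-\hat S_0)\,I(p,m_i)\,dp\le\frac CK .
\]
Hence
\[
\E\mathcal Q+\frac K{16\pi}\int m^2\ge c_L\int m^{5/2}-C(\theta K+K^{-1})\V-o(\V).
\]
Insert this into \eqref{red}. The total error is $CK^{-1/2}\V+o(\V)+\sqrt N$, and $K$ is arbitrary.
\end{proof}

\subsection{Upper Bound on the QM Energy}

Fix $\delta\in(0,1)$. Until the last step of this subsection, constants may depend on $\delta$. For $0\le t\le1$ define
\[
j_t(\xi)=\frac1\pi\int_0^2G_{\sqrt{\delta+\kappa t}}(\xi)\,\sqrt{\frac{2-\kappa}\kappa}\;d\kappa,\qquad b_t(\xi)=\frac1{|\xi|}-4\pi j_t(\xi).
\]
The weight $\pi^{-1}\sqrt{(2-\kappa)/\kappa}$ has integral one, so $0\le b_t\le\sqrt3$. Evaluating the integral in Fourier space gives
\begin{equation}\label{J}
J(p):=t\,\hat j_t(p)=\sqrt{1+\frac{2t}{p^2+\delta}}-1 .
\end{equation}
Let $\bar m$ be a mollification of $m$ on the unit scale. Then $\bar m-m$ and the first two derivatives of $\bar m$ are $O(\eps)$. With $\xi=x-y$ and $t=\bar m(\frac{x+y}2)$ we put
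\[
b(x,y)=b_t(\xi),\qquad F(x,y)=\frac{f(\xi)}{1-a\,b(x,y)},\qquad j=1-F^2,\qquad e_F=|\nabla_xF|^2+\tfrac12vF^2 .
\]
Outside the range of $v$ we have $1-F=4\pi aj_t/(1-ab)$, and inside it $1-f\ge c$. Hence $0<F\le1$. Differentiating and using \eqref{f}, we find
\begin{equation}\label{F}
\begin{gathered}
0\le j\le\frac{Ca}{|\xi|}e^{-c|\xi|},\qquad|j-\alpha j_t(\xi)|\le\frac{Ca^2}{|\xi|^2}e^{-c|\xi|},\qquad|\nabla_xF|\le\frac{Ca}{|\xi|^2}e^{-c|\xi|},\\
|(\nabla_x+\nabla_y)F|\le C\eps a,\qquad
e_F+|\Delta_xj|\le C\Big(|\nabla f|^2+\alpha q+\frac a{|\xi|^2}\Big)e^{-c|\xi|}.
\end{gathered}
\end{equation}
The last majorant, multiplied by $1+|\xi|$, has integral $O(a)$.

As an operator on $L^2(\R^3)$,
\begin{equation}\label{pos}
j\ge-o(a).
\end{equation}
Indeed, let $1_{x'}$ be the indicator function of the cube of side $\eps^{-1/2}$ centered at $x'$. Since $\hat j_t\ge0$, the kernel $\eps^{3/2}\int1_{x'}(x)1_{x'}(y)\,j_{\bar m(x')}(\xi)\,dx'$ is positive semidefinite. It differs from $j/\alpha$ by at most $C(\sqrt\eps+a)|\xi|^{-2}e^{-c|\xi|}$, and Schur's test gives \eqref{pos}.

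The square of our trial state will be a classical Gibbs measure. For an integrable activity $z\ge0$, give a finite configuration $X=\{x_1,\dots,x_k\}$ the weight
\[
\frac1{Z\,k!}\prod_iz(x_i)\prod_{i<l}F(x_i,x_l)^2 ,
\]
where $Z$ normalizes the total weight to one. In this subsection $\E$ refers to this measure. Put
\[
\Pi_x=\prod_{y\in X}F(x,y)^2,\qquad\lambda_x=z(x)\Pi_x,\qquad d_x\cO(X)=\cO(X\cup x)-\cO(X).
\]
Relabelling the integration variables gives
\begin{equation}\label{GNZ}
\E\sum_{x\in X}\cO(x,X\setminus x)=\E\int\lambda_x\,\cO(x,X)\,dx .
\end{equation}
In particular the density of the measure is $z(x)\E\Pi_x$. The next lemma is a version of the criterion of \cite{BCDP,KKO}. We include its short proof.

\begin{lemma}[Poincar\'e inequality]\label{LP}
If $\|z\|_\infty=O(1/a)$, then $\Var\cO\le2\,\E\int\lambda_x(d_x\cO)^2dx$ for every real $\cO$ with $d_x\cO$ bounded.
\end{lemma}

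\begin{proof}
By \eqref{GNZ}, $\E\int\lambda_x(d_x\cO)^2$ is the quadratic form of the operator
\[
\mathcal L\cO(X)=\sum_{x\in X}d_x\cO(X\setminus x)-\int\lambda_x\,d_x\cO(X)\,dx .
\]
Its kernel consists of the constants. Since $\int z<\infty$, the operator $\mathcal L-|X|$ is bounded relative to $(1+|X|)^{1/2}$. So $\mathcal L$ is self-adjoint on the domain of $|X|$, and the bounded functions vanishing for large $|X|$ form a core. For these, two applications of \eqref{GNZ} give
\[
\E(\mathcal L\cO)^2=\E\int\lambda_x(d_x\cO)^2+\E\iint\lambda_x\lambda_y\Big\{F(x,y)^2(d_xd_y\cO)^2+j(x,y)\,d_x\cO\,d_y\cO\Big\}.
\]
By \eqref{pos} and $\lambda_x=O(1/a)$, the right side is at least $\frac12\E\int\lambda_x(d_x\cO)^2$. Hence $\mathcal L$ has no spectrum in $(0,\frac12)$.
\end{proof}

\begin{lemma}[Density and correlations]\label{LC}
Let $0\le n\le3/\alpha$ be integrable. There is an activity $z\le Cn$ for which the density equals $n$ and $\E\Pi_x\ge c$. Put $\tP_x=\Pi_x/\E\Pi_x$ and $\Gamma(x,y)=\E\tP_x\tP_y-1$. Then $|\Gamma|\le Ca$ and, uniformly in $x$ and $y$,
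\begin{equation}\label{OZ}
\Gamma(x,y)+\int j(x,x')\,n(x')\,\big[\Gamma(x',y)-j(x',y)\big]dx'=O(a^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
For continuous $\chi$ with $1\le\chi\le C_*$, take $z=n\chi$ and map $\chi$ to $\min\{C_*,1/\E\Pi_x\}$. This map is continuous for locally uniform convergence, and its image is equi-Lipschitz. By the Schauder--Tychonoff theorem it has a fixed point, and for this $\chi$ the density is at most $n$. We have
\[
\Pi_x\ge\exp\Big(-2\sum_{y\in X}j(x,y)\Big)-\#\{y\in X:j(x,y)>\tfrac12\}.
\]
Jensen's inequality and \eqref{F} give $\E\Pi_x\ge e^{-C}-Ca^2\ge c$, with $c$ independent of $C_*$. If $C_*\ge1/c$, the truncation is inactive and the density equals $n$.

Since $d_y\tP_x=-j(x,y)\tP_x$ and $\int j(x,y)^2dy\le Ca^2$, Lemma \ref{LP} gives $\Var\tP_x\le Ca$. Hence $|\Gamma|\le Ca$. Now let
\[
M_x=\tP_x-1+\sum_{x'\in X}j(x,x')-\int j(x,x')n(x')\,dx' .
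\]
Then $\E M_x=0$ and $d_yM_x=j(x,y)(1-\tP_x)$. A second use of Lemma \ref{LP} gives $\E M_x^2\le Ca\Var\tP_x\le Ca^2$. Thus $\E M_x(\tP_y-1)=O(a^{3/2})$. By \eqref{GNZ} this expectation equals
\[
\Gamma(x,y)+\int j(x,x')\,n(x')\Big[\big(1-j(x',y)\big)\big(1+\Gamma(x',y)\big)-1\Big]dx' .
\]
The product $j\Gamma$ in the bracket contributes $O(a^2)$, and \eqref{OZ} follows.
\end{proof}

\begin{proposition}[Upper bound on the QM energy]\label{PU}
In the TF limit,
\[
\QM\le N\GP+c_L\int m^{5/2}+o(\V)+O\big(\sqrt{N\log N}\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the trial state.} Let $N'=N+3\sqrt{N\log N}$. Let $\phi$ be the minimizer of Lemma \ref{LT} multiplied by $\sqrt{N'/N}$. By \eqref{L1} and $R=o(\V)$,
\begin{equation}\label{reg}
\int\big||\phi|^2-m\big|+\int\big|\nabla|\phi|^2\big|=o(\V).
\end{equation}
Apply Lemma \ref{LC} with $n=|\phi|^2/\alpha$. Consider the unit vector in Fock space with components
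\[
\Psi_k=(Zk!)^{-1/2}\prod_{i=1}^k\frac{\phi(x_i)}{(\alpha\,\E\Pi_{x_i})^{1/2}}\prod_{i<l}F(x_i,x_l).
\]
Because $\E\tP_x=1$ for all $x$, its kinetic energy is
\[
\frac1\alpha\,\E\int\big|D(\phi\,\tP_x^{1/2})\big|^2=\frac1\alpha\|D\phi\|_2^2+\frac14\int n(x)\,\E\Big[\nabla\tP_x\cdot\sum_{y\in X}\nabla_x\log F(x,y)^2\Big]dx .
\]
By \eqref{GNZ}, the last term equals $\frac14\iint n(x)n(y)\,\nabla_x\log F^2\cdot\nabla_x[F^2(1+\Gamma)]$. The pair density is $n(x)n(y)F^2(1+\Gamma)$. After a partial integration in $x$, the total energy is therefore
\begin{multline}\label{En}
\mathcal E=\frac1\alpha\langle\phi,h_U\phi\rangle+\iint n(x)n(y)\,e_F+\iint n(x)n(y)\,\Gamma\,\big(e_F+\tfrac14\Delta_xj\big)\\
+\frac14\iint n(y)\,\Gamma\,\nabla n(x)\cdot\nabla_xj .
\end{multline}
By \eqref{F}, \eqref{reg} and $|\Gamma|\le Ca$, the last term is $o(\V)$. For the same reasons we may replace $n(x)$ by $n(y)$ in the third term.

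In the second term we use $2n(x)n(y)\le n(x)^2+n(y)^2$. The bounds on $\nabla_xF$ and $(\nabla_x+\nabla_y)F$ give $\int|e_F(x,y)-e_F(y,x)|\,dx\le C\eps a^2$. Partial integration with the scattering equation gives
\begin{equation}\label{two}
\int e_F(x,y)\,dx=\frac\alpha2+\int f^2\,\big|\nabla_x(1-ab)^{-1}\big|^2dx .
\end{equation}
Altogether,
\begin{equation}\label{En2}
\mathcal E\le\frac1\alpha\Big(\langle\phi,h_U\phi\rangle+\frac12\int|\phi|^4\Big)+\int|\phi|^4\,\mathcal I+o(\V),
\end{equation}
where
\[
\mathcal I(y)=\alpha^{-2}\int\Big\{\big|\nabla_x(1-ab)^{-1}\big|^2+\Gamma\,\big(e_F+\tfrac14\Delta_xj\big)\Big\}dx .
\]
Since $|\nabla_xb|\le C(1+|\xi|)^{-2}$, the function $\mathcal I$ is uniformly bounded. By \eqref{reg} we may thus replace $|\phi|^4\mathcal I$ by $m^2\mathcal I$. The first term of \eqref{En2} is $N\GP+O(\sqrt{N\log N})$.

\emph{Step 2: the local limit.} By \eqref{reg}, $\int e^{-|\xi|}\,||\phi|^2-m|(y+\xi)\,d\xi$ tends to zero uniformly for $y$ outside a set of measure $o(\V)$. Take any sequence of such points $y$, and a subsequence along which $m(y)\to t$. Then $|\phi(y+\cdot)|^2\to t$ in $L^1_{\rm loc}$.

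The functions $\Gamma_y(\xi)=\alpha^{-1}\Gamma(y+\xi,y)$ are uniformly bounded. By \eqref{OZ}, \eqref{F} and dominated convergence,
\[
\Gamma_y+t\,j_t*\Gamma_y-t\,j_t*j_t\to0\qquad\text{locally uniformly.}
\]
Since $j_t\in L^1$ and $J\ge0$, Wiener's lemma shows that $(1+J)^{-1}$ is the Fourier transform of a finite measure. Convolving with this measure, we see that $\Gamma_y$ converges locally uniformly to the bounded continuous function with Fourier transform $t\hat j_t^2/(1+J)$.

As measures in $\xi$, $\alpha^{-1}e_F$ and $\alpha^{-1}\Delta_xj$ have bounded mass and are tight, by \eqref{F}. The first converges to half the Dirac mass at the origin, by \eqref{two} and the bound on $\nabla_xF$. The second converges to $\Delta j_t$, because $j/\alpha\to j_t$ in $L^1$. Finally, $\nabla_xb\to\nabla b_t$ in $L^2$. Plancherel's theorem now gives
\begin{align*}
m(y)^2\,\mathcal I(y)\ &\to\ \int\Big\{\frac{(t-p^2J)^2}{4p^2}+\frac{J^2}{1+J}\cdot\frac{2t-p^2J}4\Big\}\ddp\\
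&=\int\Big\{I(p,t)+\frac{p^2(J_0-J)^2}{4(1+J)}\Big\}\ddp ,
\end{align*}
where $J_0$ denotes \eqref{J} with $\delta=0$. Since $0\le J_0-J\le\min\{\sqrt2/|p|,\delta/p^4\}$, the limit is at most $c_Lt^{5/2}+C\delta$ with an absolute constant $C$. The sequence of points was arbitrary, so
\begin{equation}\label{En3}
\mathcal E\le N\GP+c_L\int m^{5/2}+C\delta\V+o(\V)+C\sqrt{N\log N},
\end{equation}
with $C$ independent of $\delta$.

\emph{Step 3: fixing the particle number.} Lemma \ref{LP} applies to each activity $e^{-\kappa}z$ with $\kappa\ge0$. It bounds the variance of $|X|$ by twice its mean, and this mean is at most $N'$. The variance is the second derivative of $\kappa\mapsto\log\E e^{-\kappa|X|}$. Hence $\E e^{-\kappa(|X|-N')}\le e^{\kappa^2N'}$, and
\[
\mathbb P(|X|<N)\le e^{-(N'-N)^2/(4N')}\le1/N .
\]
Since $h_U\ge0$ and $v\ge0$, we have $H_k\ge0$ for all $k$, and $H_k\ge\QM$ on symmetric functions for $k\ge N$. Thus $(1-1/N)\QM\le\mathcal E=O(N)$, and so $\QM\le\mathcal E+O(1)$. As $\delta$ is arbitrary, \eqref{En3} proves the proposition.
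\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Propositions \ref{PL} and \ref{PU}, together with \eqref{units}, give \eqref{main2}. Since $N=\V/\alpha\ge c\,a^{-1}\eps^{-3}$,
\[
\sqrt{N^{-1}\log N}=o(N^{-2/5})=o(a^{2/5}\eps^{6/5})=o(a+\eps^2).
\]
In our units $\LHY$ is of order $a$, so Theorem \ref{T2} follows.

The condition on $\omega$ in Theorem \ref{T1} is equivalent to $\beta/(\eps^2|\log\eps|)\to\infty$. Hence Theorems \ref{T2} and \ref{TGP} give \eqref{main}. Along a subsequence on which this ratio is bounded, both $\beta|\log\beta|$ and $R/\V$ are $O(\eps^2|\log\eps|^2)$, by \eqref{GPup}. This proves the last statement of Theorem \ref{T1}.
\end{proof}

\subsection{Convergence of the QM Density}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Lemma \ref{LA} with $\theta=1$ and $K=K_0$, and divide by $N=\V/\alpha$. This gives
\[
\E\big(\V^{-1}\cR_*[\phi]+N^{-1}\Tr\gamma\big)\le Cd,\qquad d=\big[N^{-1}\langle\Psi,H_N\Psi\rangle-\TF\big]_++a .
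\]
By \eqref{dens} and \eqref{L1}, $\|\rho_\Psi-m/\V\|_1\le C(d+\sqrt d)$. The left side is at most $2$, so it is bounded by $C\sqrt d$. For ground states $d=O(\eps|\log\eps|+a)$, by Theorems \ref{T2} and \ref{TGP}.
\end{proof}

\appendix
\section{The Scaled Trapping Potential}

We prove Lemma \ref{LU}, starting in the original units. Let $\lambda=\max\{g^{1/(s+3)},\Omega^{2/(s-2)}\}$ and $\omega'=\min\{\omega,1\}$. By homogeneity, $W_\Omega(\lambda x)=\lambda^sW_{\omega'}(x)$. Put $\widetilde W=W_{\omega'}-\min W_{\omega'}$ and $\tau=\mu\lambda^{-s}$. Then
\[
U(x)=\tau^{-1}\widetilde W(\eps\sqrt\tau\,x),\qquad\int[\tau-\widetilde W]_+=2\min\big\{1,\omega^{-2(s+3)/(s-2)}\big\}.
\]
The second identity shows that $\tau\le C$, and that $\tau\ge c$ if $\omega$ is bounded.

The following bounds are uniform in $\omega'\in[0,1]$. On a fixed ball, $\widetilde W\ge0$ and Taylor's formula give $|\nabla\widetilde W|^2\le C\widetilde W$. Outside a large ball, $\widetilde W$ is comparable to $|x|^s$, and its first and second derivatives are $O(|x|^{s-1})$ and $O(|x|^{s-2})$. Hence
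\[
|\nabla\widetilde W|^2\le C\widetilde W(1+\widetilde W),\qquad|\Delta\widetilde W|\le C(1+\widetilde W).
\]
These are the asserted bounds on $\nabla U$ and $\Delta U$. Since $U$ vanishes somewhere, $U\le\frac12$ on a ball of radius $c/\eps$. Therefore $\V\ge c\eps^{-3}$.

Finally, $|\{\widetilde W\le2t\}|\le C|\{\widetilde W\le t\}|$ for all $t\ge\tau/2$. For $t$ bounded away from zero this follows from the continuity and growth of $\widetilde W$. Small $t$ occur only for large $\omega$, where $\omega'=1$ and \eqref{D} applies. Iterating gives $|\{U\le2^k\}|\le C^{k+1}|\{U\le\frac12\}|\le2C^{k+1}\V$ for $k\ge0$. Summing over $k$ yields $\int e^{-U}\le C\V$.\qed

\end{document}
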